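\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}

\def \Z {\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[]{A Closed Formula for a Finite Type Link-homotopy Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lin's theorem that, on links with six or more
components, some non-trivial polynomial in the linking numbers and Milnor's
triple linking numbers is a finite type link-homotopy invariant. The
polynomial is given by a closed formula and is verified by hand. It detects
invertibility and has degree 14, where Lin's has degree 22.
\end{abstract}
\maketitle

\section{Introduction}

Milnor's triple linking numbers $\mu(rst)$ \cite{M} are well-defined integers
for a string link. For its closure they are ambiguous, by amounts which depend
on the linking numbers $l_{ij}$. Mellor and Thurston \cite{MT} showed that
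every finite type link-homotopy invariant of links with $k\leq5$ components is
a polynomial in the $l_{ij}$, and they showed by counting that this fails for
$k\geq9$. Lin \cite[Theorems 3.3 and 3.4]{L} then proved that for every
$k\geq6$ some polynomial in the $l_{ij}$ and $\mu(rst)$, really involving the
latter, is a finite type link-homotopy invariant. For $k=6$ he exhibited one
which changes sign when all components are reversed.

The purpose of this paper is to give a simpler proof of both statements.

Put $\ell_i=\sum_{j\neq i}l_{ij}e_j$, where $e_1,\dots,e_k$ is the standard
basis of $\Z^k$. A sum over the crossings of a diagram shows that an invariant
is produced by any alternating 3-form $\Omega$, with coefficients polynomial in
the $l_{ij}$, such that $\Omega(e_i,\ell_i,\cdot\,)=0$ for all $i$. The idea
behind our choice of $\Omega$ is that a complex volume form on $\mathbb{C}^3$
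has this vanishing property on every complex line. So for $k=6$ we look for a
matrix $J$ whose square is a scalar and which preserves each of the planes
spanned by $e_i$ and $\ell_i$. Such a matrix can be written down at once from
the pentagons and hexagons on six vertices, and $\Omega$ is then a sum of four
terms.

In Lin's proof, the ambiguity of the $\mu(rst)$ is computed from the
Habegger--Lin classification of links \cite{HL}. The form $\Omega$ comes from a
dimension count for generic linking numbers, and the finite type property from
the corresponding theorem for string links. The example detecting invertibility
consists of the minors of a $19\times20$ matrix whose rank is checked by
computer. None of these steps is needed here. Our invariant is constructed from
Reidemeister's theorem and the diagram formula for linking numbers. String links
enter only when we express it in terms of the $\mu(rst)$, and its behavior under
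reversal requires no further condition on $\Omega$.

The plan of pairing the $\mu(rst)$ with a vector which annihilates their
ambiguity is Lin's. The quotient by this ambiguity was later studied through
surface systems by Davis, Nagel, Orson and Powell \cite{DNOP}. Amundsen,
Anderson and Davis \cite{AAD} bounded its rank from below by a count like Lin's.
Our sum over crossings is a repackaging of the Polyak--Viro formula for the
triple linking number \cite{PV,O}, in the manner of a quandle cocycle invariant
\cite{CJKLS,I}. We prove everything that we need about it. The pentagon sums
are Kelley's pentads from factor analysis \cite{Ke}. The matrix $J$ was
suggested by a problem in the same subject, that of choosing the diagonal of a
symmetric $6\times6$ matrix so that its rank is three \cite{WW}. We have not
found $J$, or the resulting formula for $\Omega$, in the literature.

If $\deg l_{ij}=1$ and $\deg\mu(rst)=2$, then Lin's polynomial has degree 22
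and 113,700 monomials. He asked whether a shorter one can detect invertibility.
Ours does so, and it has degree 14 and at most 35,712 monomials. We do not know
whether 14 is the least possible degree.

\section{Crossings and Base Points}

All links are ordered and oriented, with $k$ components. We set $l_{ii}=0$, and
we write $N$ for the subgroup of $\Lambda^3\Z^k$ generated by the elements
$e_i\wedge\ell_i\wedge v$, for $1\leq i\leq k$ and $v\in\Z^k$.

Let $D$ be a link diagram with a base point on each component. We label the
points of $D$ by vectors in $\Z^k$ as follows. Travel once around each
component, starting at its base point with the label $0$. On passing under the
$j$-th component at a crossing of sign $\varepsilon$, add $\varepsilon e_j$ to
the label. Now define
\begin{equation}\label{T}
T(D)=\sum_{\text{crossings}}\varepsilon\;e_i\wedge e_j\wedge(2p-q)
\ \in\Lambda^3\Z^k.
\end{equation}
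Here $\varepsilon$ is the sign of the crossing, the upper strand lies on the
$i$-th component and has label $p$, and the lower strand lies on the $j$-th
component and has label $q$. Because of the factor $e_i\wedge e_j$, we may read
$q$ on either side of the crossing. For the same reason self-crossings
contribute nothing, and labels on the $i$-th component matter only modulo $e_i$.

For $i\neq j$, the signs of the crossings of the $i$-th component over the
$j$-th add up to $l_{ij}$, and so do those of the $i$-th under the $j$-th.
Hence the trip around the $i$-th component ends with the label $\ell_i$, modulo
$e_i$. Also, adding a fixed vector $v$ to all labels on that component changes
the sum (\ref{T}) by
\begin{equation}\label{shift}
2\,e_i\wedge\ell_i\wedge v-\ell_i\wedge e_i\wedge v
=3\,e_i\wedge\ell_i\wedge v.
\end{equation}

\begin{lm}\label{moves}
$T(D)$ is unchanged by self-crossing changes, and by Reidemeister moves in a
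disc containing no base point.
\end{lm}

\begin{proof}
A self-crossing change or a first Reidemeister move on the $i$-th component
affects only a self-crossing, and alters only labels on that component, by
multiples of $e_i$. The other two moves leave the labels outside the disc
unchanged. In the second move, the two crossings have opposite signs and their
terms cancel.

In the third move, let the top, middle and bottom strands lie on the components
$i,j,m$, not necessarily distinct. We keep the upper two strands fixed and slide
the bottom one. Let $f$ be the function on the disc which is $1$ to the left of
the top strand and $0$ to its right. Define $g$ likewise for the middle strand.
The sign of a crossing under one of these strands is the jump of $f$, or of $g$,
along the lower strand. So the labels on the three strands are
$$p_0,\qquad q_0+fe_i,\qquad r_0+fe_i+ge_j,$$
where $p_0,q_0,r_0$ are constant vectors not affected by the move.

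The crossing of the upper two strands keeps its term. Let the bottom strand pass
under the top one at $c$ with sign $\varepsilon$, and under the middle one at
$c'$ with sign $\varepsilon'$. These two crossings contribute
$$\varepsilon\,e_i\wedge e_m\wedge(2p_0-r_0)
+\varepsilon'e_j\wedge e_m\wedge(2q_0-r_0)
+\bigl(\varepsilon g(c)+\varepsilon'f(c')\bigr)\,e_i\wedge e_j\wedge e_m.$$
The first two terms do not change. The number
$\varepsilon g(c)+\varepsilon'f(c')$ is the total jump of $fg$ along the bottom
strand, so it depends only on the end points of that strand.
\end{proof}

\begin{lm}\label{base}
Modulo $N$, the element $T(D)$ is independent of the base points, and it changes
sign when all components are reversed.
\end{lm}

\begin{proof}
Move the $i$-th base point to a point with label $v$. Modulo $e_i$, this adds
$-v$ to all labels on the $i$-th component, and a further $\ell_i$ to some of
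them. The first change lies in $N$ by (\ref{shift}). The second alters each term
of (\ref{T}) by a multiple of some $e_i\wedge\ell_i\wedge e_j\in N$.

Reversing all components preserves the signs of the crossings. It replaces each
label $p$ on the $i$-th component by $\ell_i-p$, modulo $e_i$. Again the vectors
$\ell_i$ contribute only elements of $N$.
\end{proof}

We next express $T$ through triple linking numbers, defined as in \cite{L}. Let
$\tau_{ij}$ be the standard generators of the pure braid group. The product
$\sigma\sigma'$ of string links means $\sigma$ followed by $\sigma'$, and
$[\sigma,\sigma']=\sigma\sigma'\sigma^{-1}\sigma'^{-1}$. For $r<s<t$, the
$r,s,t$-th components of a string link, renumbered $1,2,3$, are link-homotopic
to a pure braid
\begin{equation}\label{nform}
\tau_{12}^{\,l_{rs}}\,\tau_{13}^{\,l_{rt}}\,\tau_{23}^{\,l_{st}}\,
[\tau_{13},\tau_{23}]^{\,\mu(rst)}
\end{equation}
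(see \cite{HL}), and this is the definition of $\mu(rst)$. Put
$$\begin{aligned}
\mu&=\sum_{r<s<t}\mu(rst)\,e_r\wedge e_s\wedge e_t,\\
Q&=\sum_{r<s<t}(l_{rs}l_{rt}-l_{rs}l_{st}+l_{rt}l_{st})\,
e_r\wedge e_s\wedge e_t.
\end{aligned}$$
Every link is the closure of a string link $\sigma$. We close a diagram of
$\sigma$ without new crossings, put the base points where the strings begin, and
write $T(\sigma)$ for the sum (\ref{T}). By Lemma \ref{moves}, it depends only
on the link-homotopy class of $\sigma$.

\begin{lm}\label{milnor}
$T(\sigma)\equiv-3\,(2\mu+Q)$ modulo $N$.
\end{lm}

\begin{proof}
In a product $\sigma\sigma'$, the labels on the $i$-th string of $\sigma'$ are
shifted by $\ell_i(\sigma)$, modulo $e_i$. So (\ref{shift}) gives
$$T(\sigma\sigma')=T(\sigma)+T(\sigma')+B(\sigma,\sigma'),\qquad
B(\sigma,\sigma')=3\sum_ie_i\wedge\ell_i(\sigma')\wedge\ell_i(\sigma).$$
Since $B$ is bilinear and skew, braids satisfy $T(\sigma^n)=nT(\sigma)$ and
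$T([\sigma,\sigma'])=2B(\sigma,\sigma')$.

The coefficient of $e_r\wedge e_s\wedge e_t$ in $T$ involves only the
$r,s,t$-th components, so it can be computed from (\ref{nform}). Identify
$\Lambda^3\Z^3$ with $\Z$. Then
$$B(\tau_{12},\tau_{13})=-3,\qquad B(\tau_{12},\tau_{23})=3,\qquad
B(\tau_{13},\tau_{23})=-3.$$
Also $T(\tau_{12})=T(\tau_{23})=0$, since these braids have a string without
crossings. With the constant $\kappa=T(\tau_{13})$ we obtain
$$T(\sigma)=-6\mu-3Q+\kappa\sum_{r<s<t}l_{rt}\,e_r\wedge e_s\wedge e_t.$$
The last sum equals $\sum_{r<s}e_r\wedge e_s\wedge\ell_r\in N$, because in the
expansion of the latter the terms with $t<s$ cancel under $r\leftrightarrow t$.
\end{proof}

Now regard the $l_{ij}=l_{ji}$, $i\neq j$, as indeterminates, and let
$A=\Z[l_{ij}]$. Call an alternating trilinear form $\Omega$ on $A^k$
{\it admissible} if $\Omega(e_i,\ell_i,v)=0$ for all $i$ and $v$. On
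substituting the linking numbers of a link, such a form becomes a linear
function on $\Lambda^3\Z^k$ which vanishes on $N$.

\begin{thm}\label{criterion}
Let $\Omega\neq0$ be an admissible form with coefficients of degree at most $d$.
Then $I_\Omega=\Omega(2\mu+Q)$ is a link-homotopy invariant of links, of type at
most $d+2$. It changes sign when all components are reversed, and it is not a
function of the linking numbers.
\end{thm}

\begin{proof}
By Lemma \ref{milnor}, $I_\Omega=-\frac13\,\Omega(T(D))$. Diagrams of
link-homotopic links are related by Reidemeister moves and self-crossing
changes. By Lemma \ref{base}, we may take the base points out of the way before
each move. So Lemmas \ref{moves} and \ref{base} give the invariance and the
change of sign.

Fix a projection with base points, and vary the choice of upper strand at its
crossings. Each $l_{ij}$ is a sum of terms depending on one crossing, and $T(D)$
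is a sum of terms depending on at most two. Thus $\Omega(T(D))$ is a sum of
terms depending on at most $d+2$ crossings. Each such term cancels in the
alternating sum over the resolutions of $d+3$ double points.

Finally, choose $r<s<t$ and integers $l_{ij}$ for which
$\Omega(e_r,e_s,e_t)\neq0$, and take a pure braid with these linking numbers.
Multiplying it by $[\tau_{rt},\tau_{st}]$ raises $\mu(rst)$ by one and fixes all
the other linking and triple linking numbers. This changes $I_\Omega$.
\end{proof}

\section{Construction of the Invariant}

It remains to find one non-zero admissible form. Take $k=6$. We write
$\langle ab\cdots z\rangle=l_{ab}\cdots l_{za}$ for the product of the linking
numbers around a polygon with vertices $a,b,\dots,z$, and $\sgn(abcxyz)$ for the
sign of an ordering of $1,\dots,6$. Define
$$P_a=\frac1{10}\sum\sgn(abcxyz)\,\langle bcxyz\rangle,\qquad
H_a=\frac12\sum\sgn(abcxyz)\,\langle abcxyz\rangle,$$
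where $bcxyz$ runs through the orderings of the five indices other than $a$. The
ten symmetries of a pentagon are even permutations, and so is the reflection of
a hexagon fixing a vertex. Therefore $P_a$ is the sum of the 12 pentagons
missing $a$, and $H_a$ is the sum of all 60 hexagons, each taken with a sign. In
particular $P_a\neq0$.

\begin{lm}\label{identity}
For $i\neq j$ we have
$$(H_i+H_j)\,l_{ij}+2\sum_ml_{im}P_ml_{mj}=0.$$
\end{lm}

\begin{proof}
Rotating a hexagon by one step is an odd permutation. So a hexagon has the same
sign in $H_i$ and $H_j$ if $i$ and $j$ are two steps apart on it, and opposite
signs otherwise. This gives
$$H_i+H_j=2G_{ij},\qquad G_{ij}=\sum\sgn(imjxyz)\,\langle imjxyz\rangle.$$
Here and below, we sum over the orderings of the four indices other than $i,j$.
A pentagon through $i$ and $j$ can be written in exactly one way as
$\langle ijxyz\rangle$ or $\langle ixjyz\rangle$. Hence
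$$\begin{aligned}
\sum_ml_{im}P_ml_{mj}
={}&\sum\sgn(mijxyz)\,l_{im}l_{mj}\langle ijxyz\rangle\\
&+\sum\sgn(mixjyz)\,l_{im}l_{mj}\langle ixjyz\rangle.
\end{aligned}$$
The second sum on the right cancels under $m\leftrightarrow x$. The first is
$-l_{ij}G_{ij}$, because
$l_{im}l_{mj}\langle ijxyz\rangle=l_{ij}\langle imjxyz\rangle$.
\end{proof}

Define a linear map $J:A^6\rightarrow A^6$ by
$$Je_i=H_i\,e_i+2P_i\,\ell_i.$$

\begin{lm}\label{square}
$J^2$ is multiplication by the scalar $\Delta=H_1^2+4P_1\sum_ml_{1m}^2P_m$.
\end{lm}

\begin{proof}
For $j\neq i$, the coefficient of $e_j$ in $J^2e_i$ is $2P_i$ times the
expression in Lemma \ref{identity}. So $J^2$ is diagonal. It commutes with $J$,
whose off-diagonal entries $2P_il_{ij}$ are non-zero elements of the domain $A$.
Hence its diagonal entries are all equal, and the first of them is $\Delta$.
\end{proof}

Let $\phi(u,v,w)$ be the determinant formed from the first, third and fifth
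coordinates of $u,v,w$, and put
\begin{equation}\label{omega}
\Omega(u,v,w)=\phi(Ju,Jv,w)+\phi(Ju,v,Jw)+\phi(u,Jv,Jw)+\Delta\,\phi(u,v,w).
\end{equation}
This is an alternating form whose coefficients are homogeneous of degree 12.

\begin{thm}\label{main}
For every $k\geq6$, the polynomial
$$I=\sum_{1\leq r<s<t\leq6}\Omega(e_r,e_s,e_t)\,
\bigl(2\mu(rst)+l_{rs}l_{rt}-l_{rs}l_{st}+l_{rt}l_{st}\bigr)$$
is a link-homotopy invariant of ordered, oriented links with $k$ components, of
type at most $14$. It is not a function of the linking numbers, and it changes
sign when all components are reversed.
\end{thm}

\begin{proof}
Put $v=Ju$ in (\ref{omega}). The second and third terms vanish, since $Jv$ is a
multiple of $u$ by Lemma \ref{square}. What is left is
$$\Omega(u,Ju,w)=\Delta\,\phi(Ju,u,w)+\Delta\,\phi(u,Ju,w)=0.$$
For $u=e_i$ this reads $2P_i\,\Omega(e_i,\ell_i,w)=0$. As $P_i\neq0$, the form
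$\Omega$ is admissible.

To see that $\Omega\neq0$, substitute
\begin{equation}\label{chain}
l_{12}=l_{23}=l_{34}=l_{45}=l_{56}=l_{16}=1,\qquad\text{all other }l_{ij}=0.
\end{equation}
No pentagon and only one hexagon survives. So $Je_i=(-1)^{i-1}e_i$, $\Delta=1$
and $\Omega=4\phi$.

The pull-back of $\Omega$ under the projection to the first six coordinates is a
non-zero admissible form for every $k\geq6$. Now apply Theorem \ref{criterion}.
\end{proof}

For example, $I=8n$ on the closure of
$\tau_{12}\tau_{23}\tau_{34}\tau_{45}\tau_{56}\tau_{16}[\tau_{15},\tau_{35}]^n$.
For $n\neq0$ this link is therefore not link-homotopic to its reverse.

The polynomial $\Omega(\mu)=\frac12(I-\Omega(Q))$ is also a finite type
link-homotopy invariant, and like Lin's it is linear and homogeneous in the
$\mu(rst)$. We can have this shape and the change of sign at the same time.

\begin{thm}
For $k=6$ there is a non-zero polynomial, homogeneous in the $l_{ij}$ and linear
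and homogeneous in the $\mu(rst)$, which is a finite type link-homotopy
invariant and changes sign when all components are reversed.
\end{thm}

\begin{proof}
Define $\Omega'$ by (\ref{omega}), using the determinant $\phi'$ of the even
coordinates in place of $\phi$. It is admissible by the same proof. Under
(\ref{chain}) the two forms become $4\phi$ and $4\phi'$, so they are linearly
independent over $A$. Let $\Omega''=\Omega$ if $\Omega(Q)=0$ in $A$, and let
$\Omega''=\Omega'(Q)\,\Omega-\Omega(Q)\,\Omega'$ otherwise. Then $\Omega''$ is
non-zero and admissible, and $\Omega''(Q)=0$. So Theorem \ref{criterion} applies
to $I_{\Omega''}=2\,\Omega''(\mu)$.
\end{proof}

We close by recording the coefficients of $I$. Let $(a,b,c)$ be a cyclic
permutation of $(1,3,5)$, and let $x,y\in\{2,4,6\}$. Expanding (\ref{omega})
gives $\Omega(e_2,e_4,e_6)=0$ and
$$\begin{aligned}
\tfrac14\,\Omega(e_a,e_x,e_y)&=P_xP_y\,(l_{bx}l_{cy}-l_{by}l_{cx}),\\
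\tfrac14\,\Omega(e_a,e_b,e_x)&=P_x\,(G_{ab}\,l_{cx}-P_a\,l_{ac}l_{ax}
-P_b\,l_{bc}l_{bx}),\\
\tfrac14\,\Omega(e_1,e_3,e_5)&=G_{13}G_{15}-P_3P_5\,l_{35}^2
+P_1\,(P_2\,l_{12}^2+P_4\,l_{14}^2+P_6\,l_{16}^2).
\end{aligned}$$
Each $P_i$ has 12 monomials and each $G_{ij}$ has 24. The three expressions thus
have at most 288, 576 and 1152 monomials, and they account for nine, nine and
one of the coefficients. So $\Omega(\mu)$ has at most 8,928 monomials, and $I$
has at most 35,712.

\end{document}
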